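\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}

\title[Blow-up on a great circle]{Finite-Time Blow-Up for the Vlasov-Poisson System on a Great Circle of the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For stars that move along a great circle of the unit sphere $\mathbb S^2$, the curved Vlasov-Poisson system becomes a 1-dimensional equation, for which Diacu, Ibrahim, Lind, and Shen constructed smooth solutions on a short time interval. We prove that global regularity fails for this equation. Every smooth, non-negative, compactly supported distribution has a perturbation of the same kind, arbitrarily small in mass and in a H\"older norm, whose solution blows up in an arbitrarily short time. The singularity comes from an infinite sequence of grazing encounters between thin streams of stars at antipodal positions.
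\end{abstract}

\maketitle

\section{Introduction}

The Vlasov-Poisson system describes a large ensemble of stars that interact only through the gravitational field they create together. F.\ Diacu, S.\ Ibrahim, C.\ Lind, and S.\ Shen extended it to the sphere $\mathbb S^2$ and the hyperbolic sphere $\mathbb H^2$, and derived a reduced model for stars confined to a geodesic \cite{DILS}. On a great circle of $\mathbb S^2$ this model reads
\begin{equation}\label{vp}
\begin{gathered}
\partial_tf+v\partial_xf+F\partial_vf=0,\qquad F=W*\partial_x\rho,\\
\rho(t,x)=\int_\R f(t,x,v)\,dv,\qquad W(x)=\frac1{2\pi}\log\Big|\cot\frac x2\Big|,
\end{gathered}
\end{equation}
where $x\in\T=\R/2\pi\mathbb Z$ and $v\in\R$. Their main theorem \cite[Theorem 5.1]{DILS} provides a solution on a short time interval for Gevrey data. It leaves open whether smooth solutions last forever.

In the 3-dimensional Euclidean case, that question was answered affirmatively in the early 1990s by K.\ Pfaffelmoser \cite{Pf}, J.\ Schaeffer \cite{Sch}, and P.L.\ Lions and B.\ Perthame \cite{LP}. The force in \eqref{vp} is more singular, since it is only as regular as the density, as in the Vlasov-Manev system. For the latter, R.\ Illner, H.D.\ Victory, P.\ Dukes, and A.V.\ Bobylev proved local well-posedness in 1998 \cite{IVDB}. In 2022, Y.-P.\ Choi and I.-J.\ Jeong \cite{CJ} and T.\ Chaub \cite{Ch} obtained local Sobolev theories for still more singular kernels. The blow-up theorems of \cite{Ho,BDIV,CJ,Ka} rest on the virial identity and require a potential at least as singular as $|x|^{-2}$, so they do not apply to a logarithmic one. We know of no published result that decides global regularity for \eqref{vp}.

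In this paper we decide it in the negative. Our main result, Theorem \ref{main}, gives non-negative data in $C_c^\infty(\T\times\R)$ whose solutions lose their smoothness in finite time. Such data lie uniformly close to any non-negative $C_c^\infty$ distribution, including the homogeneous equilibria, and their lifespan can be as short as we please. In the class $C^\infty$, therefore, local existence cannot be improved to global existence. Our data are not Gevrey, and we do not know whether Gevrey solutions can break down. The construction uses antipodal points, so it says nothing about $\mathbb H^2$.

The kernel $W$ is singular at $\pi$ as well as at $0$, a feature familiar from the curved $N$-body problem \cite{Di}. Two stars at the same position have the same acceleration, whereas antipodal stars have opposite accelerations. As a result, a thin stream acts weakly on itself, but the antipode of one of its caustics can follow a trajectory for a comparatively long time and give it a strong impulse. We shape a stream so that it delivers many such impulses to a tiny smooth cloud. All but the last stretch the cloud into a much thinner stream. The last one acts as a lens and gives the new stream the shape needed to repeat the process. The infinitely many tangency conditions are solved together by a fixed point argument.

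The idea of a cascade in which each layer is amplified by the preceding ones comes from the work of D.\ C\'ordoba, L.\ Mart\'inez-Zoroa, and F.\ Zheng on incompressible fluids \cite{CM,CMZ}. A cascade of a different kind, made of plasma echoes, was built by J.\ Bedrossian \cite{Be}. We also borrow the integration of the force along trajectories from \cite{Pf,Sch}, and the classical description of a distribution as a family of graphs $v=u(t,x)$, for which see \cite{BEH}.

The paper is organized as follows. Section 2 fixes the notation and recalls the local theory. In Section 3 we control the flow when no antipodal grazing occurs. In Section 4 we define a compact family of initial data. In Section 5 we state and prove the blow-up theorem.

\section{Background}

We write $z=(x,v)$ and $z^\dagger=(x+\pi,v)$, and we set $|x|_\pi=\operatorname{dist}(x,\pi\mathbb Z)$ and $|z|_\pi=\min(|z|,|z^\dagger|)$. The force generated by a function $\varphi(x,v)$ is
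\[
F[\varphi]=W'*\int\varphi\,dv,\qquad W'=-\frac1{2\pi}\,\mathrm{p.v.}\frac1{\sin x},
\]
so that $F[\varphi](x+\pi)=-F[\varphi](x)$. System \eqref{vp} is invariant under translations, Galilean boosts, the scalings $f\mapsto Af(At,x,v/A)$, and the involution $\iota(x,v)=(\pi-x,-v)$. A trajectory of a force $F$ is a solution of $\ddot X=F(t,X)$. The corresponding flow in phase space preserves area.

We denote by $\|\cdot\|_k$ the norm of $C^k$, with $C^{7/2}=C^{3,1/2}$ and so on. For a force, the norm is taken in $x$, uniformly in time. On the line we put $\cH g(\zeta)=\mathrm{p.v.}\int g(\zeta')(\zeta-\zeta')^{-1}d\zeta'$, an operator with symbol $-i\pi\operatorname{sgn}k$. We fix a smooth even function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

The following local theory is standard; compare \cite{IVDB,CJ}.

\begin{prop}\label{local}
For every datum in $C_c^\infty(\T\times\R)$, system \eqref{vp} has a unique maximal smooth solution on an interval $[0,T_*)$, compactly supported on compact time intervals. If $T_*<\infty$, then $\|\nabla f(t)\|_\infty$ is unbounded. On compact subintervals of $[0,T_*)$, the solution depends continuously in $C^\infty$ on data supported in a fixed compact set. Existence and the continuation criterion persist if we add a prescribed force that is smooth in $x$ and piecewise continuous in $t$.
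\end{prop}

\begin{proof}
Convolution with $W'$ is bounded on every $H^m$. For $m\ge3$, the usual commutator and logarithmic inequalities give
\[
\frac d{dt}\|f\|_{H^m}\le C(1+\|\nabla f\|_\infty)\log(e+\|f\|_{H^3})\,\|f\|_{H^m},
\]
where $C$ depends on $m$ and on the radius $V$ of the velocity support. Moreover, $\dot V\le\|F\|_\infty\le CV\|\nabla f\|_\infty$. The difference of two solutions satisfies $\frac d{dt}\|f-\tilde f\|_{L^2}\le C\|\nabla f\|_\infty\|f-\tilde f\|_{L^2}$. The assertions follow by iteration, Gronwall's lemma, and interpolation.
\end{proof}

To measure regularity at a small scale $h$, we use, on $\T\times\R$ or on $\T$, the local norms
\[
N^r_h\varphi(z)=\|(\nabla\varphi)(z+h\,\cdot)\|_{C^{5/2}(\{|u|\le r\})},\qquad N_h=N_h^{10}.
\]
We omit $h$ when it is understood. For $w\ge0$ we also put
\[
\cK(w)=\sup_z\int\frac{w(z')}{|z-z'|_\pi}\,dz'.
\]
For functions supported in a fixed strip $|v|\le C$, and for $0<h,\varrho<1/2$, we have
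\begin{align}
N^{40}_hF[\varphi](x)&\le C\int\frac{N_h^1\varphi(z')}{|x-x'|_\pi+h}\,dz',\label{sch}\\
|F[\varphi](x)|&\le C\int\frac{|\varphi(z')|}{|x-x'|_\pi+\varrho}\,dz'+C\varrho\|\nabla\varphi\|_\infty,\label{sup}\\
\cK(w)&\le Ch\|w\|_\infty+C\log\frac1h\,\min\Big(\sup_x\int w\,dv,\ \sup_v\int w\,dx\Big).\label{kato}
\end{align}
To obtain \eqref{sch}, split $\partial_x\int\varphi\,dv$ with the cutoff $\chi(|x-x'|_\pi/50h)$. Use the boundedness of the Hilbert transform on H\"older spaces for the near part, and the size of the kernel for the rest. The other two inequalities follow by splitting the integrals at distances $\varrho$ and $h$.

\section{Motion without antipodal grazing}

The next lemma shows that thin streams barely disturb the flow, however large their gradients are, as long as they stay away from the antipodes of the other particles in phase space.

\begin{lem}\label{flow}
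For every $C_0$ there is $C_1\ge10$ with the following property. Let $h\le\Delta$, let $\Lambda=\log(1/h)$ be large, and let $I=[t_0,t_1]$ have length at most $\Delta$. Suppose that $f'$ and $f''$ are smooth and transported by the flow $Z_t=(X_t,V_t)$, $Z_{t_0}=\mathrm{Id}$, of $F=F[f'+f'']+E$, where $\|E\|_{7/2}\le1$ and $|F|\le C_0$. Let $S\subset\{|v|\le C_0\}$ contain the $10h$-neighbourhoods $S'$ and $S''$ of their supports at time $t_0$, and assume that
\[
\Delta(1+\|Nf'(t_0)\|_\infty)+\cK(Nf''(t_0))\le\Lambda^{-3},\qquad \operatorname{dist}(S^\dagger,S'')\ge C_1\Delta .
\]
Then the following hold for $z'\in S$ and $t\in I$.
\begin{itemize}
\item[(a)] We have $\int_IN^{40}F(t,X_t(z'))\,dt\le C\Lambda^{-2}$, and $u\mapsto h^{-1}(Z_t(z'+hu)-Z_t(z'))$ is within $C\Lambda^{-2}$ of the identity in $C^{7/2}(\{|u|\le20\})$.
\item[(b)] For every $z$, the distances $|Z_t(z)-Z_t(z')|$ and $|z-z'|$ are comparable. If $|v|\le C_0$ and $|z^\dagger-z'|\ge C_1\Delta$, then
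\[
\int_I\frac{dt}{|X_t(z)-X_t(z')|_\pi+h^3}\le\frac{C\Lambda}{|z-z'|_\pi}.
\]
\end{itemize}
Consequently, if $\varphi$ is transported and $S$ contains the $10h$-neighbourhood of $\operatorname{supp}\varphi(t_0)$, then for $1\le r\le9$,
\begin{gather}
N^r\varphi(t)\circ Z_t\le CN^{r+1}\varphi(t_0),\qquad N^r\varphi(t_0)\le CN^{r+1}\varphi(t)\circ Z_t,\label{tr}\\
\cK(N^1\varphi(t))+\Lambda^{-1}\int_INF[\varphi](t,X_t(z))\,dt\le C\cK(N\varphi(t_0)).\label{al}
\end{gather}
In \eqref{al}, $z$ is any point with $|v|\le C_0$ and $\operatorname{dist}(z^\dagger,\operatorname{supp}\varphi(t_0))\ge2C_1\Delta$.
\end{lem}

\begin{proof}
Put
\[
\mathcal U(t,x)=1+\int\frac{(N^1f'+N^1f'')(t,z')}{|x-x'|_\pi+h}\,dz',
\]
so that $N^{40}F\le C\mathcal U$ by \eqref{sch}. By continuity, we may assume that the integral of $\mathcal U$ along each trajectory from $S$ is at most $\Lambda^{-3/2}$, provided that we improve this bound to $C\Lambda^{-2}$. The variational equations then give (a) with $\Lambda^{-3/2}$ in place of $\Lambda^{-2}$, and \eqref{tr} follows.

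The mean of $(|\cdot-y|_\pi+h)^{-1}$ over $[x,x']$ is at most $C\Lambda(|x'-y|_\pi+h)^{-1}$. Hence
\[
|F(t,x)-F(t,x')|\le C\Lambda|x-x'|\,\mathcal U(t,x').
\]
Thus $r=X_t(z)-X_t(z')$ satisfies $\int|\ddot r|\le C\Lambda^{-1/2}\sup|r|$, and $(r,\dot r)$ varies by at most $|z-z'|/10$. This proves the first part of (b).

Let $\varrho=|z-z'|_\pi$. If $\varrho<C_1\Delta$, then $\varrho=|z-z'|$ by hypothesis. If $\varrho\ge C_1\Delta$, we use instead that $(r,\dot r)$ varies by at most $C\Delta$. In both cases it varies by at most $\varrho/10$. So either $|r|_\pi\ge\varrho/2$ throughout, or $|\dot r|\ge\varrho/2$ throughout, and the integral bound follows.

Now \eqref{tr}, (b), and the conservation of area give \eqref{al}. They also bound the integral of $\mathcal U$ by $C\Lambda\Delta(1+\|Nf'(t_0)\|_\infty)+C\Lambda\cK(Nf''(t_0))\le C\Lambda^{-2}$, which completes the proof.
\end{proof}

\section{Initial data along a great circle}

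We fix a background $0\le f^0\in C_c^\infty$ that vanishes near $\{v=0\}$ and whose force $F^0=F[f^0]$ satisfies $F^0(0)=-1$. By \emph{frame $n$} we mean the original coordinates for odd $n$, and their image under $\iota$ for even $n$. In both frames, $F^0(0)=-1$ and $F^0(\pi)=1$.

\subsection{Scales}
Let $\lambda$ be large. Set $L_{-2}=\lambda$, $L_{-1}=\lambda^3$, $L_0=\lambda^9$, and $L_{n+1}=\exp(L_{n-2}^2)$ for $n\ge0$. By induction, $L_{n+1}\ge L_n^3$. Define
\[
\e_n=e^{-L_n},\qquad P_n=\exp\big(L_n/\sqrt{L_{n-1}}\big),\qquad B_n=P_n^{1/\lambda},\qquad\sigma_n=P_n^{-1/10},
\]
and let $M_n$ be an even integer nearest to $1000L_{n+1}/\log P_n$.

Below, $C$ and $c$ are positive constants independent of $n$ and $\lambda$, and $o(1)$ tends to zero as $\lambda\to\infty$, uniformly in everything else. Taking logarithms, we see that for every fixed $C$, all large $\lambda$, and all $n\ge1$,
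\begin{equation}\label{scales}
\big(\e_{n-1}^{-1}\,e^{M_{n-1}}L_{n+2}\exp(\e_{n-3}^{-C})\big)^C\le B_n,\qquad B_n^C\le P_n,\qquad P_n^C\le\e_n^{-1}.
\end{equation}
Also, $M_{n+1}\le L_{n+2}$ and $P_n^{M_n}=\e_{n+1}^{-1000+o(1)}$.

\subsection{Profiles}
\begin{lem}
There is $0\le g\in C_c^\infty(\R)$ with $g(0)>0$, $\cH g(0)=1$, and $\cH g<1$ away from $0$.
\end{lem}

\begin{proof}
Take a non-negative bump $g^1$. Take another one, $g^2$, so far to the left that $\cH g^2$ is strictly decreasing on an open interval containing all the maximum points of $\cH g^1$. The convex function $\nu\mapsto\max\cH(g^1+\nu g^2)$ is differentiable at some small $\nu>0$. For $g=g^1+\nu g^2$, its derivative equals the value of $\cH g^2$ at each maximum point of $\cH g$, so there is only one such point. At a zero $\zeta$ of $g$ we have $(\cH g)'(\zeta)=-\int g(\zeta')(\zeta-\zeta')^{-2}d\zeta'<0$, so $g$ is positive at the maximum point. It remains to translate $g$ and multiply it by a constant.
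\end{proof}

For $M=M_n$, let $\Theta_n^0(y)$ equal $-1$ for $y\le0$, $-\sin^3(\pi y)$ on $[\frac12,M+\frac32]$, and $1$ for $y\ge M+2$. We join these pieces by fixed smooth transitions on which $|\Theta_n^0|\ge3/4$. For a parameter $p^n\in[-1,1]^{3(M+1)}$, put
\[
\Theta_n(y)=\Theta_n^0(y)+\sum_{i=1}^{M+1}\sum_{j=0}^2p^n_{ij}\frac{(y-i)^j}{j!}\chi(8(y-i)).
\]
Then $\Theta_n^{(j)}(i)=p^n_{ij}$ for $j\le2$. Choose $c_0$ such that $g>0$ on $[-2c_0,2c_0]$, and define
\[
g_n(\zeta)=g(\zeta)+\pi^{-2}\sigma_n^{3/2}\chi(\zeta/c_0)\,(\cH\Theta_{n+1}')(\zeta/\sigma_n).
\]
Since $\|g_n-g\|_k\le C_kM_{n+1}\sigma_n^{3/2-k}$, we have $g_n\ge0$. For $|\zeta|\ge c_0$, the last factor is $2\sigma_n/\zeta+O(\sigma_n^2M_{n+1}^2/\zeta^2)$, with corresponding bounds for its derivatives. As $\cH^2=-\pi^2$, it follows that
\begin{equation}\label{Hg}
\cH g_n=\cH g-\sigma_n^{3/2}\Theta_{n+1}'(\cdot/\sigma_n)+O(\sigma_n^{5/2})\quad\text{in }C^2(\R).
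\end{equation}

\subsection{Layers}
Our data have the form $f(0)=\sum_{m\ge0}f_m(0)$, with $f_0(0)=f^0$. The \emph{layer} $f_m(t)$ is the transport of $f_m(0)$ by the flow of the full solution.

We define $f_1(0)$ as the function that the flow of the \emph{unperturbed} solution, with datum $f^0$, carries at time $\sigma_0/2$ into
\begin{equation}\label{first}
\e_1\,\chi\Big(\frac y{2M_1}\Big)\,g_1\Big(\frac{x+\e_0\Theta_1(y)}{\e_1^{1000}}\Big),\qquad y=\frac v{2\e_0}.
\end{equation}
For $m\ge2$ we work in frame $m-1$. We take as parameters a point $z_m$ in the square of half-side $1/\lambda$ centred at $(\pi,0)$ and a $2\times2$ matrix $\mathsf A_m$ with entries in $[-B_m,B_m]$. With the \emph{labels} $(\eta,\xi)=\mathsf A_m(z-z_m)$, we set
\[
f_m(0,z)=\e_m\,g_m(-P_m\xi)\,\chi(P_m^{1/2}\eta)\,\chi(P_m^{1/4}|z-z_m|).
\]
The last factor plays no role when $\det\mathsf A_m=1$.

The parameters $(p^n,z_{n+1},\mathsf A_{n+1})_{n\ge1}$ range over a product $\Sigma_0$ of compact intervals. We have $\|f_m(0)\|_k\le C_k\e_mP_m^{Ck}$ for $m\ge2$. This bound is summable for every $k$, because $\log P_m/L_m\to0$. Hence $f(0)$ is non-negative, belongs to $C_c^\infty$, and depends continuously on the parameters.

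We call the curves $\xi=\mathrm{const}$, transported by the flow, the \emph{leaves} of the layer. As long as the leaves remain graphs over $x$, the layer generates a very small force, no matter how much it is stretched.

\begin{lem}\label{graph}
Let $m\ge2$, write $\e,P,B$ for $\e_m,P_m,B_m$, and let $\det\mathsf A_m=1$. Suppose that at a time $t_0$ the particles with $|\eta|\le P^{-1/3}$, $|\xi|\le P^{-2/3}$ occupy points $z(\eta,\xi)$, where $\nabla z(0)=\mathrm{Id}$ and $\|\nabla z\|_{5/2}\le B^C$. Suppose that they then move, up to a time $t\le t_0+1$, in a force with $\|F\|_{7/2}\le B$, and that $J=\partial_\eta X$ satisfies
\begin{equation}\label{J}
0<J(s)\le BJ(s')\qquad(t_0\le s\le s'\le t).
\end{equation}
Let $\varphi$ be $f_m(t)$, possibly multiplied by a function $\omega$ of the position at an earlier time $t'$, with $\|\omega\|_4\le B$.
\begin{itemize}
\item[(a)] Let $x_0$ be the position at time $t$ of a particle with $|\eta|\le2P^{-1/2}$. On the square $|x-x_0|,|\xi|\le P^{-2/3}$, the label $\eta$, the trajectory, and its final velocity $u$ are functions of the final position $x$ and of $\xi$. Their derivatives up to order $7/2$ are bounded by $B^C$. Moreover, $u_\xi=1/J(t)$, and the derivatives of $\log u_\xi$ up to order $5/2$ are bounded by $B^C$.
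\item[(b)] We have $\|F[\varphi]\|_{7/2}+\|F[v\varphi]\|_{7/2}\le P^C\e$.
\item[(c)] If $h\le1/P$ and $hJ(t)\le B$, then $h\|N_h\varphi\|_\infty+\sup_x\int N_h\varphi\,dv\le P^C\e$.
\end{itemize}
If $\omega$ vanishes on an interval of length at least $1/B$, then for (b) and (c) we need not assume \eqref{J} after time $t'$ for the particles that were then in the middle half of that interval.
\end{lem}

\begin{proof}
Each derivative $e$ of the trajectory with respect to $(x,\xi)$ solves a problem
\[
\ddot e-F_xe=k,\qquad (e,\dot e)(t_0)=\nu\,(J,\dot J)(t_0)+e_0,\qquad e(t)=e_1.
\]
Here $\nu$ is the same derivative of $\eta$, and $k,e_0,e_1$ involve only derivatives of lower order. The Wronskian $w=\dot eJ-e\dot J$ satisfies $\dot w=kJ$, so \eqref{J} gives $|w(s)|\le B^CJ(s)(|e_0|+\|k\|_\infty)$. Since
\[
e(s)=J(s)\Big(\frac{e_1}{J(t)}-\int_s^t\frac w{J^2}\Big),
\]
we can bound $e$, and then $\nu$ and $\dot e$, by $B^C(|e_0|+|e_1|+\|k\|_\infty)$. At first order, this shows that $\eta$ varies by at most $B^CP^{-2/3}$, so the whole square is reached. Induction gives the bounds up to order three, and the same estimate applied to differences gives the H\"older bound. Conservation of area gives $u_\xi=1/J$, and $\log J(t)=\log J(t_0)+\int u_x(s,X(s),\xi)\,ds$. This proves (a).

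In the variables $(x,\xi)$ we have $\|\varphi\|_{7/2}\le P^C\e$, and $\varphi$ vanishes for $|\xi|\ge C/P$. Its density is $\int\varphi u_\xi\,d\xi$. When we differentiate three times in $x$, the only term that contains four derivatives of $u$ is
\[
\int\varphi\,\partial_\xi\partial_x^3u\,d\xi=-\int\partial_\xi\varphi\,\partial_x^3u\,d\xi.
\]
So the density is bounded by $P^C\e$ in $C^{7/2}$. The same applies to $u\varphi$, which proves (b).

By (a), $J$ varies by at most a factor $2$ on the square, and the derivatives of order $k\le7/2$ of the inverse function $\xi(x,v)$ are bounded by $B^CJ^k$. Hence $N_h\varphi\le P^C\e J$. For fixed $x$, this function vanishes outside an interval of length $C/(PJ)+B^Ch$, which proves (c). For the last assertion, treat separately the particles on the two sides of the interval.
\end{proof}

\section{Finite-time blow-up}

We can now state our main result.

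\begin{thm}\label{main}
Let $0\le f^0\in C_c^\infty(\T\times\R)$, $\delta>0$, and $\alpha=1/2000$. There is $0\le\varphi\in C_c^\infty(\T\times\R)$, with $\|\varphi\|_{L^1}+\|\varphi\|_{C^\alpha}\le\delta$, such that the smooth solution of \eqref{vp} with datum $f^0+\varphi$ has lifespan $T_*\le\delta$, and
\[
\limsup_{t\to T_*}\|\nabla_{x,v}f(t)\|_{L^\infty}=\infty .
\]
\end{thm}

Until the last subsection, we take $f^0$ as in Section 4, and we \emph{assume that for every parameter in $\Sigma_0$ the solution is smooth on $[0,\sigma_0]$}. It then depends continuously on the parameter. We will derive a contradiction.

\subsection{The induction hypothesis}
At step $n$ we use frame $n$ and drop the index $n$ from the scales. We write $a\preceq b$ for $a\le P^Cb$, and $f_{<n}=\sum_{m<n}f_m$.

The hypothesis concerns a closed set $\Sigma_{n-1}\subset\Sigma_0$. It asserts the existence of an interval $I=[t_n,t_n+\Delta]\subset[0,\sigma_0]$, numbers $h,\tau,\mu$, a splitting $f_n(t_n)=f^\sharp+f^\flat$ into smooth non-negative parts, and curves $Y,\Xi$. These objects depend continuously on the parameter in $\Sigma_{n-1}$ and have the properties below. The part $f^\sharp$ is the one that is about to form caustics.

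\begin{itemize}
\item[(H1)] We have $h=\e^{1000+o(1)}$, $\Delta\le\sigma_{n-1}$, and $B^{-1}\le\tau,\mu\le\Delta/(\lambda M)$.

\item[(H2)] At time $t_n$, the supports of $f_0,\dots,f_n$ are at mutual $|\cdot|_\pi$-distances at least $\lambda\Delta$. That of $f_n$ lies within $\lambda(\sigma_0+\sum_{m<n}\Delta_m)$ of the origin. With $f''=f_{n-1}$ (or $f''=0$ if $n=1$) and $f'=f_{<n}-f''$,
\begin{gather*}
\|Nf_{<n}\|_\infty\le\e_{n-1}^{-2000},\qquad\Delta(1+\|Nf'\|_\infty)+\cK(Nf'')\le L^{-4},\\
h\|N\varphi\|_\infty+\cK(N\varphi)\preceq\e\quad\text{for }\varphi=f^\sharp,f^\flat.
\end{gather*}

\item[(H3)] The flow from time $0$ to time $t_n$, and its inverse, have derivatives up to order $7/2$ bounded by $\exp(\e_{n-1}^{-2000})$. Along the trajectories that start within $2/\lambda$ of $(\pi,0)$, these derivatives are bounded by $B_{n+1}$.

\item[(H4)] The \emph{reference solution} $\bar f$ of \eqref{vp}, defined by $\bar f(t_n)=f_{<n}(t_n)+f^\flat$, exists on $I$. We denote its force by $\bar F$, and transport by its flow $\bar Z$ by a bar. Then $\|\bar F\|_{7/2}\preceq1$ and $\sup_{t,x}\int N\bar f^\flat dv\preceq\e$.

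\item[(H5)] The curves $Y(\cdot,y)$ are trajectories of $\bar F$ within $o(1)$ of the origin. The label $y$ ranges over a subinterval of $[-B,B]$ that contains $[-1,M+3]$. Their velocities $V=Y_t$ satisfy $\tau\le V_y\le3\tau$, and
\[
\bar f^\sharp(t,x,V(t,y))=\e\,\Gamma\Big(t,y,\frac{x-Y(t,y)}h\Big),
\]
while $\bar f^\sharp$ vanishes at all other velocities. The function $\Gamma(t,y,\zeta)$ vanishes for $|\zeta|\ge B$, and $\|\Gamma\|_{C^3_\zeta}+\|\nabla_{t,y}\Gamma\|_{C^1_\zeta}\preceq1$.

\item[(H6)] The curve $\Xi$ is a trajectory of $\bar F$, and $\Phi(t,y)=\Xi(t)-\pi-Y(t,y)$ satisfies $\|\Phi\|_{C^3}\preceq1$. The function $\Phi(\cdot,y)$ attains its minimum $\gamma(y)$ at a time $T(y)$ in the middle third of $I$. We have $\gamma/\mu=\Theta_n+o(1)$ in $C^3[-1,M+3]$, and $|\gamma|\ge\mu/2$ elsewhere. For $y\in[-1,M+3]$ and $t=T(y)$,
\[
V_y=(2+o(1))\tau,\qquad\|\Gamma(t,y,\cdot)-g_n(\cdot/\theta(y))\|_3\le P^{-2/3},
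\]
where $B^{-1}\le\theta\le B$ and $\theta(M+1)=1$. At these times, $(\Xi,\dot\Xi)$ is at $|\cdot|_\pi$-distance at least $\mu$ from the support of $\bar f^\flat$.
\end{itemize}

The implicit constants and the $o(1)$ terms obtained at step $n+1$ will not depend on those at step $n$ once $\lambda$ is large. Indeed, by \eqref{scales}, powers of $P_n$ are absorbed by $\e_n^{-c}$, and powers of $\e_n^{-1}$ by $B_{n+1}$. A single large $\lambda$ therefore serves for all steps.

\subsection{Preliminary estimates}
Assume that the earlier steps have been carried out and that the hypothesis holds at step $n$. Call a force $E$ on $I$ \emph{negligible} if it is smooth in $x$, piecewise continuous in $t$, and $\|E\|_{7/2}\le h^2$. In this subsection, the layers $f_0,\dots,f_n$ evolve from time $t_n$ under
\[
F=F[f_{\le n}]+E,
\]
with flow $Z$, where $E$ is any negligible force. Let $S$ be the $10h$-neighbourhood of the support of $f_{\le n}(t_n)$.

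\begin{lem}\label{old}
This evolution exists on $I$, and Lemma \ref{flow} applies to both $Z$ and $\bar Z$. Both $F$ and $\bar F$ equal $F^0+o(1)$, and
\[
\|F\|_{7/2}\le h^{-4},\qquad\|\nabla_{t,x}F[f_{\le n}]\|_\infty\le h^{-1},\qquad d:=\sup_{I\times S}|Z-\bar Z|\preceq\e h.
\]
\end{lem}

\begin{proof}
Fix $C_0$ larger than $\|F^0\|_\infty+1$ and than the velocity support of $f^0$ plus one. While $|F|\le C_0$, hypothesis (H2) allows us to apply Lemma \ref{flow} to $f'$ and $f''+f_n$. By its part (a), used at this and at all earlier steps, the Lipschitz constant of each $f_m$, $m\le n$, has at most doubled since time $t_m$, where $t_0=0$. So \eqref{sup} gives $|F[f_m]|\le C\e_mL_m$ for $1\le m\le n$, and $F[f_0]=F^0+o(1)$. Thus the bound $|F|\le C_0$ persists, and Proposition \ref{local} gives existence on $I$. The same argument applies to $\bar f$. The bounds on the derivatives of $F$ follow from \eqref{sch}, \eqref{tr}, and the identity $\partial_tF[\varphi]=-\partial_xF[v\varphi]$.

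While $d\le h$, each of the pieces $\varphi=f',f'',f^\flat,f^\sharp$ satisfies
\begin{equation}\label{diff}
|\varphi-\bar\varphi|(t,Z_t(z))\le Cd\,N^2\varphi(t_n,z).
\end{equation}
Moreover,
\begin{equation}\label{split}
F-\bar F=F[f^\sharp]+F[f_{<n}+f^\flat-\bar f]+E.
\end{equation}
Use \eqref{sup} with $\varrho=h^3$, and then Lemma \ref{flow}(b). For $z\in S$ we obtain
\[
\int|F-\bar F|(t,X_t(z))\,dt\le CL\,\cK(f^\sharp(t_n))+CL^{-2}d+Ch^2.
\]
By (H5) and \eqref{kato}, $\cK(f^\sharp(t_n))\preceq\e h$. By Lemma \ref{flow}(a), evaluating $\bar F$ along $\bar Z$ instead of $Z$ costs another $CL^{-2}d$. Hence $d\le P^C\e h+d/2$, as required.
\end{proof}

In particular, $\Phi_{tt}=2+o(1)$. So $T'=V_y/\Phi_{tt}$ is positive, and it equals $(1+o(1))\tau$ on $[-1,M+3]$. Put
\[
T_i=T(i),\qquad K_i=[T_i-\e^{1/2},T_i+\e^{1/2}]\quad(1\le i\le M+1),\qquad R=\e^{-1/100}.
\]
The curve $(\Xi,\dot\Xi)^\dagger$ stays within $C\Delta$ of the support of $f_n$, hence near the origin. By (H2) for $f'$, \eqref{al} for $f''$, and (H4) for $f^\flat$, we have $\int_I|\bar F_x(t,\Xi)|\,dt\le1$. So the solution of
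\[
\ddot\beta=\bar F_x(t,\Xi)\beta,\qquad\dot\beta(t_n)=0,\qquad\beta(T_{M+1})=1
\]
satisfies $|\dot\beta|\le C$ and $\beta=1+o(1)$. We introduce a new position $q$ and a new time $s$ by
\[
x=\Xi+h\beta q,\qquad ds=\frac{dt}{\tau\beta^2}.
\]
The trajectories of $F$ then satisfy $q_{ss}=\cF(s,q)$, where
\[
\cF=\frac{\tau^2\beta^3}h\Big(F(t,\Xi+h\beta q)-\bar F(t,\Xi)-h\beta q\,\bar F_x(t,\Xi)\Big).
\]
If $s_i$ corresponds to $T_i$, then $s_{i+1}-s_i=1+o(1)$. The total $s$-length of $I$ is $\preceq1$.

The \emph{central trajectory} is the trajectory of the full solution that passes through $(\Xi,\dot\Xi)(t_n)$. Let $q_i$ be the point of $[-R/2,R/2]$ nearest to its $q$-coordinate at the left end of $K_i$. We define $\Sigma_n$ as the set of parameters in $\Sigma_{n-1}$ that satisfy the following two conditions.
\begin{itemize}
\item[(T1)] The central trajectory starts at $z_{n+1}$, and $\mathsf A_{n+1}$ is the derivative along it of the flow from time $0$ to time $t_n$.
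\item[(T2)] For $1\le i\le M+1$, we have $\gamma(i)=-h\beta(T_i)q_i$, $\gamma'(i)=0$, and $\gamma''(i)=\kappa_i$. Here
\[
\kappa_i=-2(\pi\e\tau^2/P)^2\quad(i\le M),\qquad\kappa_{M+1}=(\e\tau^2)^2/2.
\]
\end{itemize}

\begin{lem}\label{tune}
On $\Sigma_{n-1}$ these conditions can be written as $(p^n,z_{n+1},\mathsf A_{n+1})=\mathcal T_n$, where $\mathcal T_n$ is continuous and takes its values in the range of this block of parameters. On $\Sigma_n$ we have $p^n=o(1)$.
\end{lem}

\begin{proof}
Condition (T1) already has this form, and its values are admissible by (H2) and (H3). Write (T2) as $\gamma^{(j)}(i)=b_{ij}$, or equivalently
\[
p^n_{ij}=\Theta_n^{(j)}(i)-\gamma^{(j)}(i)/\mu+b_{ij}/\mu.
\]
The right-hand side is $o(1)$ by (H6).
\end{proof}

Under (T2), each point $(T_i,i)$ is an almost degenerate critical point of $\Phi$. It is a saddle for $i\le M$ and a minimum for $i=M+1$. We now show that each of these points produces a short impulse. Write $\Gamma_i=\Gamma(T_i,i,\cdot)$ and $\beta_i=\beta(T_i)$.

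\begin{prop}\label{kicks}
On $\Sigma_n$, for every unit interval $U\subset[-R,R]$,
\begin{gather*}
\int_{K_i}\|\cF\|_{C^{7/2}(U)}\,ds\preceq1,\qquad\int_{I\setminus\bigcup K_i}\|\cF\|_{C^3[-R,R]}\,ds\le\e^c,\\
\Big\|\int_{K_i}\partial_q\cF\,ds-k_i\Big\|_{C^2(U)}\le\e^c,
\end{gather*}
where
\[
k_i(q)=A_i\,\Gamma_i(\beta_i(q-q_i))\quad(i\le M),\qquad k_{M+1}(q)=-b\,\cH\Gamma_{M+1}(q-q_{M+1}).
\]
The numbers $A_i=(1+o(1))P$ and $b=2+o(1)$ are continuous in the parameter and independent of $E$.
\end{prop}

\begin{proof}
\emph{Step 1: a majorant.} We have $\e^2\preceq|\kappa_i|\preceq\e^2$, and $\gamma/\mu$ is $C^3$-close to $\Theta^0_n$. Hence $|\gamma|\succeq\min(1,r)^3$ whenever the distance $r$ from $y$ to $\{1,\dots,M+1\}$ is at least $\e$.

For $|y-i|\le2\e$ we have $\gamma'''=(1+o(1))\nu_i$, with $|\nu_i|=6\pi^3\mu$. Let $\mathcal E_i$ be the interval on which $-2.7\le\nu_i(y-i)/\kappa_i\le-1/3$. Its length is $\preceq\e^2$. Taylor's formula gives, for $|y-i|\le2\e$,
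\begin{equation}\label{alt}
\begin{aligned}
&|\gamma|\succeq\e^6&&\text{on }\mathcal E_i,\\
&|\gamma''|\ge|\kappa_i|/2,\quad|\gamma'|\ge|\kappa_i||y-i|/4&&\text{off }\mathcal E_i.
\end{aligned}
\end{equation}
For $|q|\le2R$, define
\[
\cA(t,q)=\e\int\frac{dy}{|\Phi(t,y)+hq|+h}.
\]
Since $1\le\Phi_{tt}\le3$, the time integral of the integrand is at most $CL(|\gamma+hq|+h)^{-1/2}$. On an interval where $|\gamma''|\ge|\kappa_i|/2$, the integral of this function is at most $CL^2|\kappa_i|^{-1/2}$. On $\mathcal E_i$, its integral is $\preceq\e^2\e^{-3}$. The values of $y$ with $r\ge\e$ contribute $\preceq\e^{-1/2}$. Thus
\begin{equation}\label{A}
\int_I\cA(t,q)\,dt\preceq1 .
\end{equation}
If $|y-i|\le\e$ and $|t-T_i|\ge\e^{1/2}/2$, then $\Phi+hq\ge c(t-T_i)^2$. So the part of \eqref{A} that comes from outside the boxes
\[
Q_i=\{|t-T_i|\le\e^{1/2}/2,\ |y-i|\le\e\}
\]
is $\preceq\e^{1/2}$.

\emph{Step 2: reduction to $\bar f^\sharp$.} We divide the terms of \eqref{split} by $h$ and regard them as functions of $q\in U$. The term $E$ and the Taylor remainder of $\bar F$ are $O(h^{1/2})$ in $C^{7/2}$.

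By \eqref{tr} and (H4), $\sup_x\int N^5\bar f\,dv\preceq1$. So \eqref{sch}, \eqref{sup}, \eqref{tr}, and \eqref{diff} show that the middle term is $\preceq\e$ in $C^0$ and $\preceq1$ in $C^{7/2}$. By interpolation, it is $\preceq\e^{1/7}$ in $C^3$.

The functions $f^\sharp$ and $\bar f^\sharp$ are supported within $P^Ch$ of the curve $(Y,V)$. They are $\preceq\e$, their local norms $N^1$ are $\preceq\e/h$, and their difference is $\preceq\e^2$. So their contributions are $\preceq\cA(t,\beta q)$ in $C^{7/2}$, and these contributions differ by $\preceq\e\cA$ in $C^0$, hence by $\preceq\e^{1/7}\cA$ in $C^3$.

On $K_i$, the quantity $\beta q$ varies by $O(R\e^{1/2})$. The first estimate of the proposition now follows from \eqref{A}. The second follows by summing over $O(R)$ unit intervals. By interpolation, it suffices to prove the third in $C^0$, for the force of $\bar f^\sharp$, and with $\beta$ frozen at $\beta_i$.

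\emph{Step 3: the impulse.} Let $G=\cH\Gamma$, the transform being taken in $\zeta$. By (H5), $|\partial_\zeta^jG|\preceq(1+|\zeta|)^{-1-j}$ for $j\le2$, and $|\nabla_{t,y}G|\preceq(1+|\zeta|)^{-1}$. By interpolation, $G_\zeta$ is $\frac12$-H\"older in $(t,y)$ with constant $\preceq1$. Since $W'(\pi+r)-\mathrm{p.v.}\,1/(2\pi r)$ is smooth near $r=0$, we have to compute
\begin{equation}\label{imp}
\frac{\e\tau\beta_i^2}{2\pi h}\int_{K_i}\int G_\zeta\Big(t,y,\beta_iq+\frac{\Phi(t,y)}h\Big)V_y\,dy\,dt .
\end{equation}
By Step 1, we may insert a smooth cutoff that equals $1$ on $Q_i$ and is supported in the doubled box. By the decay of $G_\zeta$, we may also insert $\chi(\Phi/\e^7)$.

Let $\varrho=h^{9/20}$ and $u=(t-T_i,y-i)$. On the support of these cutoffs, $|u|\ge\varrho$ implies $|\nabla\Phi|\ge\e^3\varrho$. Otherwise we would have $|t-T(y)|\le\e^3\varrho$, $|\gamma'(y)|\preceq\e^3\varrho$, and $|\gamma(y)|\le3\e^7$, and then \eqref{alt} would give $|u|\preceq\e\varrho$.

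Split the integral with $\chi(|u|/\varrho)$. In the outer part, integrate by parts once along $\nabla\Phi/|\nabla\Phi|^2$. By \eqref{A}, this part is $\preceq\e^{-6}h\varrho^{-2}=\e^{-6}h^{1/10}$. In the inner part, replace $\Phi$ by $\gamma(i)+\frac12u\cdot Hu$, where $H=\nabla^2\Phi(T_i,i)$, and freeze the remaining dependence on $(t,y)$. The error is $\preceq h^{-1}\varrho^2(\varrho^3/h+\varrho^{1/2})\le2h^{1/8}$.

Now $\det H=\Phi_{tt}\kappa_i$ and $|H^{-1}|\preceq\e^{-2}$. The signature $\mathsf s$ of $H$ is $0$ for $i\le M$ and $2$ for $i=M+1$. The formula for the Fourier transform of a Gaussian gives
\[
\int e^{ik\,u\cdot Hu/2h}\chi\Big(\frac{|u|}\varrho\Big)du=\frac{2\pi h\,e^{i\pi\mathsf s\operatorname{sgn}(k)/4}}{|k|\sqrt{|\det H|}}\Big(1+O\Big(\min\Big\{1,\frac{h|H^{-1}|}{|k|\varrho^2}\Big\}\Big)\Big).
\]
The Fourier transform of $G_\zeta$ is $\pi|k|\widehat\Gamma$. Hence, up to an error $O(\e^c)$, \eqref{imp} equals
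\[
\frac{\e\tau\beta_i^2V_y}{\sqrt{|\det H|}}\times
\begin{cases}\pi\,\Gamma_i(\beta_iq+\gamma(i)/h),&i\le M,\\-\cH\Gamma_i(\beta_iq+\gamma(i)/h),&i=M+1.\end{cases}
\]
Inserting (T2), $V_y=(2+o(1))\tau$, and $\Phi_{tt}=2+o(1)$ completes the proof.
\end{proof}

\subsection{The next layer}

\begin{prop}\label{step}
The induction hypothesis holds at step $n+1$ on $\Sigma_n$. Moreover, along the central trajectory, the derivative of the flow between two times in $I$ is at least $\e_{n+1}^{-999}$.
\end{prop}

\begin{proof}
We consider the particles of $f_{n+1}$ with the labels used in Lemma \ref{graph}. By (T1) and (H3), that lemma's assumptions on $z(\eta,\xi)$ hold at time $t_n$. In Steps 1 and 2, $E$ is negligible, and it agrees with the true force $F[f_{>n}]$ up to the time under consideration or the left end of $K_{M+1}$, whichever comes first.

\emph{Step 1: stretching.} Write $w=q_s$. Initially $|q|+|w|\le1$. As long as $|q|+|w|\le R/2$, a particle moves by $o(1)$ during each $K_i$. Proposition \ref{kicks} then gives $|q|+|w|\preceq1$. So this bound holds throughout, and $q_i$ is the actual position of the central trajectory at the left end of $K_i$.

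By the same proposition, the flow from the left end of $K_i$ to a time $s_i+d$ between $K_i$ and the next impulse differs by $O(\e^c)$, in $C^3$, from
\[
(q,w)\mapsto\big(q+d(w+\phi_i(q)),\ w+\phi_i(q)\big),\qquad\phi_i'=k_i.
\]
Before $K_1$, the flow is equally close to free motion. During $K_i$, $J$ changes by a factor $1+O(\e^c)$.

Let $m_j=d^jw/dq^j$ along a leaf, and put $D=1+d(m_1+k_i)$. The map above multiplies $J/\beta$ by $D$, and it acts on the slopes by
\begin{equation}\label{rec}
m_1\mapsto\frac{m_1+k_i}D,\qquad m_2\mapsto\frac{m_2+k_i'}{D^3},\qquad m_3\mapsto\frac{m_3+k_i''}{D^4}-\frac{3d(m_2+k_i')^2}{D^5}.
\end{equation}
For the true flow, when $|m_1|\le2$ and $D\ge1/2$, the errors in $D$ and $m_1$ are $O(\e^c)$. Those in $m_2$ and $m_3$ are $O(\e^c(1+|m_2|))$ and $O(\e^c(1+m_2^2+|m_3|))$.

Initially $m_1=O(\e)$, and $0\le k_i\le CP$ for $i\le M$. By induction, $-\e^c\le m_1\le2$ on arrival at every $K_i$, and $1-\e^c\le D\le CP$ for $i\le M$. Hence, up to the end of $K_{M+1}$, \eqref{J} holds with constant $2$, and $J\le(CP)^M$.

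Let $a=q-q_{M+1}$, evaluated at the left end of $K_{M+1}$. We claim that the particles with $|a|\le\sqrt P$ satisfy, at that time,
\begin{equation}\label{core}
J\ge(P/C)^M,\qquad|\eta|\le P_{n+1}^{-1/2},\qquad\Big|m_1-\frac1{s_{M+1}-s_M}\Big|+|m_2|+|m_3|\le\frac CP.
\end{equation}
By (H6), $k_i\ge P/C$ where $|q-q_i|\le B^{-2}$, and $|k_i'|+|k_i''|\le P^{1.1}$. By Lemma \ref{graph}(a), each leaf contains a particle whose label $\eta$, and whose distance from the central trajectory, are at most $B_{n+1}^CP_{n+1}^{-2/3}$. Consider the largest $\eta$-interval around it on which $|q-q_i|\le B^{-2}$ on arrival at $K_i$, for all $i\le M$. On this interval every factor $D$ is at least $P/C$. So $|a|>\sqrt P$ at its ends, and by monotonicity it contains all the particles of the leaf with $|a|\le\sqrt P$.

This gives the first two bounds in \eqref{core}, and \eqref{rec} gives the bound for $m_1$. Initially $|m_2|+|m_3|\le B_{n+1}^C\le P^{M/10}$. By \eqref{rec}, $m_2$ and then $m_3$ decrease geometrically, at least by a factor $P^2$ at each impulse, until they fall below $1/P$, where they stay. This proves \eqref{core}. It also proves the last assertion of the proposition, once we know that the true force is negligible.

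\emph{Step 2: focusing.} Define $\hat d=1+o(1)$ by $1/\hat d=b-1/(s_{M+1}-s_M)$. By (H6), $\cH\Gamma_{M+1}=\cH g_n+O(P^{-1/2})$ in $C^2$. So on each leaf, for $|a|\le\sqrt P$ and at the times $s_{M+1}+d$ after $K_{M+1}$ with $d\le2$,
\begin{equation}\label{lens}
\begin{aligned}
\partial_aw&=-1/\hat d+b\,(1-\cH g_n(a))+O(P^{-1/2}),\\
\partial_aq&=1-d/\hat d+db\,(1-\cH g_n(a))+O(P^{-1/2}),
\end{aligned}
\end{equation}
with the errors measured in $C^2$. For $|a|>\sqrt P$ we have $k_{M+1}=o(1)$, so $1/2\le\partial_aq\le C$.

Let $t_{n+1}$, $\hat t$, and $t_{n+1}+\Delta_{n+1}$ be the times at which $d=\hat d-\sigma$, $\hat d$, and $\hat d+\sigma$. Then $\Delta_{n+1}=(2+o(1))\sigma\tau$ and $I_{n+1}\subset I$. By \eqref{Hg}, $1-\cH g_n\ge-C\sigma^{3/2}$. Hence $\sigma/2\le\partial_aq\le C$ up to time $t_{n+1}$, and \eqref{J} holds until then with constant $B_{n+1}$.

For a small constant $c_1$, to be fixed below, put
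\[
f^\sharp_{n+1}=\chi(a/c_1)f_{n+1},\qquad f^\flat_{n+1}=f_{n+1}-f^\sharp_{n+1}.
\]
For $|a|\ge c_1/2$ we have $1-\cH g_n\ge c$. So for these particles \eqref{J} holds up to the end of $I_{n+1}$.

\emph{Step 3: the later layers are negligible.} By (H3), $\|F[f_{>n}]\|_{7/2}\le h^3$ at time $t_n$. Suppose that this force is negligible up to a time $t\le t_{n+1}$. Extend it by zero and take it as $E$. Lemma \ref{graph}(b) gives $\|F[f_{n+1}]\|_{7/2}\le P_{n+1}^C\e_{n+1}$.

By Lemma \ref{old}, (H3), and Gronwall's lemma, the flow from time $0$ to time $t$ and its inverse have derivatives up to order $7/2$ bounded by $\exp(\e_n^{-2000})\le B_{n+3}$. Along a trajectory that starts within $2/\lambda$ of the origin we can do better. There \eqref{al} applies to $f_n$, and (H2) bounds $f_{<n}$, so that
\[
\int_I|F_x|\,dt\le CL\e_{n-1}^{-2000}\le\e_{n-1}^{-2001}.
\]
The derivatives are then at most $(\e^{-1}\exp(\e_{n-1}^{-2001}))^C\le B_{n+2}$.

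Thus $\|f_m(t)\|_{7/2}\le P_m^C\e_m$ for all $m\ge n+2$, and $\|F[f_{>n}]\|_{7/2}\le h^3$. By continuity, the true force is negligible up to $t_{n+1}$. We have also proved (H3) at step $n+1$.

After $t_{n+1}$, we continue with the new reference solution, and we let $E$ be the force of its part $\bar f^\flat_{n+1}$. By the last assertion of Lemma \ref{graph}, the same continuity argument shows that $E$ stays negligible. The gradient of the solution stays bounded, so the solution exists on $I_{n+1}$. Its force satisfies
\begin{equation}\label{newF}
\|\bar F_{n+1}\|_{7/2}\le h^{-4},\qquad\|\nabla_{t,x}\bar F_{n+1}\|_\infty\le2h^{-1},
\end{equation}
and \eqref{lens} is valid for its flow.

\emph{Step 4: the shape of the new stream.} We pass to frame $n+1$. In this step $Y,V,\Xi,\Phi,T,\gamma,\Gamma,\theta$ denote the new objects, while scales without an index still belong to step $n$.

For $|y|\le3c_1/\sigma$, let $Y(\cdot,y)$ be the reference trajectory with $\xi=0$ and $a=\sigma y$. Set
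\[
\tau_{n+1}=V_y(\hat t,0)/2,\qquad\mu_{n+1}=h\beta(\hat t)\,\hat d\,b\,\sigma^{5/2}.
\]
Let $\Xi$ be the reference trajectory determined by $\Phi(\hat t,0)=-\mu_{n+1}$ and $\Phi_t(\hat t,0)=0$. The change of frame reverses signs, so
\[
\Phi_y=h\beta\sigma\,\partial_aq,\qquad V_y=-\frac{h\sigma}{\tau\beta}\big(\partial_aw+\tau\beta\dot\beta\,\partial_aq\big).
\]
For small $c_1$, \eqref{lens} gives $\tau_{n+1}=(\frac12+o(1))h\sigma/\tau$ and the required bounds on $V_y$. With \eqref{Hg}, it also gives
\begin{equation}\label{shape}
\frac{\Phi_y(\hat t,y)}{\mu_{n+1}}=\Theta_{n+1}'(y)+\sigma^{-3/2}\big(1-\cH g(\sigma y)\big)+O(\sigma)\quad\text{in }C^2 .
\end{equation}
The middle term is non-negative. On $[-1,M_{n+1}+3]$ it is $O(M_{n+1}^2\sigma^{1/2})$ in $C^2$. We fix $c_1$ so small that the integral of the last term over the whole range of $y$ is at most $1/4$. Then $\Phi(\hat t,\cdot)/\mu_{n+1}=\Theta_{n+1}+o(1)$ in $C^3[-1,M_{n+1}+3]$, and this function has modulus at least $3/4$ elsewhere.

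By \eqref{lens} and \eqref{newF},
\[
|\partial_y^j\Phi|+|\partial_t\partial_y^j\Phi|\preceq h\quad(1\le j\le3),\qquad|\Phi_{tty}|\preceq1,\qquad|\Phi_{ttt}|\preceq h^{-1}.
\]
Also, $\Phi_{tt}=2+o(1)$. Hence $|T-\hat t|+|T'|\preceq h$. At the point $(T(y),y)$ we have $\gamma'=\Phi_y$, $\gamma''=\Phi_{yy}+T'\Phi_{ty}$, and
\[
\gamma'''=\Phi_{yyy}+3T'\Phi_{tyy}+3T'^2\Phi_{tty}+T'^3\Phi_{ttt}.
\]
So $\|\gamma-\Phi(\hat t,\cdot)\|_3\preceq h^2$, which is $o(\mu_{n+1})$. This proves the assertions about $\Phi$, $T$, and $\gamma$. At the times $T(y)$, \eqref{lens} places the particles with $|a|\ge c_1$ at distance at least $ch$ from $Y(\cdot,0)$, whereas $|\Phi(\cdot,0)|\le2\mu_{n+1}$. This gives the last assertion of (H6).

For $|a|\le3c_1$ and $t\in I_{n+1}$, each leaf is a graph $x=\psi(t,v,\xi)$. By conservation of area, $|\psi_\xi|\,|\partial_av|=h\beta/J$, where $\beta$ and $J$ are taken at the left end of $K_{M+1}$. So $|\psi_\xi|$ is comparable to $\tau/J$, and $\psi_\xi<0$ in the new frame. By Lemma \ref{graph}(a) and Proposition \ref{kicks}, the derivatives of $\log|\psi_\xi|$ in $(v,\xi)$ up to order two are bounded by $B_{n+1}^C$, and so is its time derivative in $C^1$.

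Define $h_{n+1}$ and $\theta$ by $h_{n+1}\theta=|\psi_\xi(t,V(t,y),0)|/P_{n+1}$, normalized so that $\theta=1$ at $y=M_{n+1}+1$, $t=T(y)$. By Step 1,
\[
h_{n+1}=\e_{n+1}^{1000+o(1)},\qquad C^{-M}\le\theta\le C^M,\qquad h_{n+1}J\le C^M,
\]
where the last bound holds for all the particles. Along the line $x=Y+h_{n+1}\zeta$, $v=V$, and for $|\xi|\le C/P_{n+1}$, we obtain
\[
-P_{n+1}\xi=\zeta/\theta+O(B_{n+1}^C/P_{n+1})\quad\text{in }C^3_\zeta .
\]
By \eqref{core}, $\Gamma=\chi(a/c_1)\,g_{n+1}(-P_{n+1}\xi)$, and $\|g_{n+1}\|_4\le B_{n+1}P_{n+1}^{1/4}$. The assertions about $\Gamma$ follow, so (H1), (H5), and (H6) are proved. Lemma \ref{graph}(c), \eqref{kato}, and \eqref{newF} give (H4) and the bounds on $f^\sharp_{n+1}$ and $f^\flat_{n+1}$ in (H2).

\emph{Step 5: the earlier layers.} We return to the objects of step $n$. Since $N_{h_{n+1}}\le CN^1_h$, estimates \eqref{tr} and \eqref{al} give, at time $t_{n+1}$,
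\[
\|N_{h_{n+1}}f_{<n}\|_\infty\le B,\qquad\|N_{h_{n+1}}f_n\|_\infty\le h^{-1},\qquad\cK(N_{h_{n+1}}f_n)\preceq\e .
\]
As $\Delta_{n+1}\le\sigma$, these imply the remaining inequalities of (H2).

It remains to check the positions of the supports. The layer $f_{n+1}$ lies within $P^Ch$ of $(\Xi,\dot\Xi)$, hence within $C\Delta$ of the antipode of $f_n$. So it has the required location, and its $|\cdot|_\pi$-distance from $f_{<n}$ is at least $(\lambda-C)\Delta$. The same lower bound holds for the mutual distances of the earlier layers.

Finally, $t_{n+1}=T(M+2+o(1))$. If $|\Phi_t(t_{n+1},y)|\le B^{-2}$, then $y=M+2+o(1)$, and so $\Phi(t_{n+1},y)\ge\gamma(y)\ge\mu/2$. Together with the last assertion of (H6) and Lemma \ref{old}, this shows that the $|\cdot|_\pi$-distance from $f_{n+1}$ to $f_n$ is at least $B^{-2}/2\ge\lambda\Delta_{n+1}$.

All the new objects were obtained from smooth solutions by evaluation or by solving non-degenerate equations. They are therefore continuous in the parameter, by Proposition \ref{local}. This completes the proof.
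\end{proof}

\subsection{Proof of Theorem \ref{main}}
After adding an arbitrarily small bump, we may assume that $F[f^0]\not\equiv0$. This force changes sign under $x\mapsto x+\pi$, so it is negative somewhere. A translation, a boost, and a scaling bring $f^0$ to the form required in Section 4. They change the norms and the lifespan by factors independent of $\lambda$.

We have $\|f_1(0)\|_\infty\le C\e_1$ and $\|\nabla f_1(0)\|_\infty\le\e_1^{-1000}$. Hence $\sum_{m\ge1}f_m(0)$ tends to zero in $L^1\cap C^\alpha$ as $\lambda\to\infty$, and $\sigma_0\to0$. By Proposition \ref{local}, it suffices to show that for large $\lambda$ some parameter in $\Sigma_0$ gives $T_*\le\sigma_0$. Suppose that none does, as we have assumed above.

We first check the hypothesis at step $1$. Take $t_1=0$, $\Delta=\sigma_0$, $\tau=\mu=\e_0$, and $f^\flat=0$. The reference solution is then the unperturbed one, whose bounds do not depend on $\lambda$. At time $\sigma_0/2$, let $(\Xi,\dot\Xi)=(\pi,0)$ and $(Y,V)=(-\mu\Theta_1(y),2\tau y)$ for $|y|\le6M_1$. The formulas for $\gamma$ in Step 4 give
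\[
\|\gamma-\mu\Theta_1\|_3\le CM_1^2\e_0^2=o(\mu).
\]
The curves $x+\mu\Theta_1(v/2\tau)=\xi$ have bounded slope. They therefore remain graphs $x=\psi(t,v,\xi)$ on $[0,\sigma_0]$, with $\psi_\xi=1+o(1)$ and with derivatives up to order four bounded by $B_1$. Let $h_1=\e_1^{1000}\psi_\xi$, evaluated at $\xi=0$, $y=M_1+1$, $t=T(y)$. Then \eqref{first} gives (H5) and the rest of (H6), and \eqref{kato} gives (H2). Properties (H1), (H3), and (H4) are immediate.

Proposition \ref{step} now yields closed sets $\Sigma_0\supset\Sigma_1\supset\cdots$, and Lemma \ref{tune} yields continuous maps $\mathcal T_n$ on $\Sigma_{n-1}$. By Tietze's theorem, each coordinate of $\mathcal T_n$ extends continuously to $\Sigma_0$, with values in the same interval. The extensions form a continuous map of the compact convex set $\Sigma_0$ into itself. By the Schauder-Tychonoff theorem, this map has a fixed point. If the fixed point belongs to $\Sigma_{n-1}$, then it satisfies (T1) and (T2), so it belongs to $\Sigma_n$. It therefore lies in every $\Sigma_n$.

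For this parameter, Proposition \ref{step} shows that for every $n$ the derivative of the flow between two times in $[0,\sigma_0]$ is somewhere at least $\e_{n+1}^{-999}$. But a solution that is smooth on $[0,\sigma_0]$ has a uniformly Lipschitz flow. This contradiction completes the proof. \hfill$\square$

\end{document}
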